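\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sch}{\mathbb S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
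\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Vor}{\mathcal V}
\newcommand{\Irr}{\mathcal N}
\newcommand{\Out}{\mathcal O}
\newcommand{\Alt}{{\textstyle\bigwedge}}

\title[Elliptic zeta values and Siegel modular forms]{Multiple Elliptic Zeta Values and\\ Siegel Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lie algebra of derivations which governs multiple elliptic zeta values, and the relations between the leading terms of its generators for the depth filtration. In depth two these come from modular forms for $\SL_2(\Z)$, by a theorem of Pollack. We express the relations in depths three and four through the cohomology of $\GL_3(\Z)$ and $\GL_4(\Z)$. We deduce that the symmetric square of every cusp form of level one gives a new relation in depth three, and that vector-valued Siegel cusp forms of genus two give new relations in depth four.
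\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Brown and Levin \cite{BL} showed that the iterated integrals on a punctured elliptic curve are multiple elliptic polylogarithms. They proposed to study the values of these functions along the zero section, one aim being to understand why cusp forms occur in the theory of multiple zeta values.

Multiple elliptic zeta values are now known to be combinations of iterated integrals of Eisenstein series \cite{En}. Not every combination occurs. The constraints are dual to the relations between certain derivations
\begin{equation}\label{introeps}
\eps_2,\ \eps_4,\ \eps_6,\ \ldots
\end{equation}
of the free Lie algebra $\fp=\LL(a,b)$, and their conjugates under $\SL_2$ \cite{BMS}. We write $\fu$ for the Lie algebra which they generate. Pollack \cite{Po} found that its quadratic relations are given by period polynomials of modular forms.

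The purpose of this paper is to treat the cubic and quartic relations. The outcome is that modular forms for $\SL_2(\Z)$ do not suffice to describe the depth filtration in genus one. Cusp forms on $\GL_3$ and on $\Sp_4$ enter as well.

\subsection{The rational case}
We first recall the situation in genus zero. The motivic Lie algebra is free on generators $\sigma_3,\sigma_5,\ldots$, but their leading terms for the depth filtration satisfy one quadratic relation for each cusp form. The first is Ihara's relation
\begin{equation}\label{introihara}
\{\overline\sigma_3,\overline\sigma_9\}-3\,\{\overline\sigma_5,\overline\sigma_7\}=0\ .
\end{equation}
These relations correspond to the identities between double zeta values in \cite{GKZ}. Since they do not hold between the $\sigma_{2n+1}$ themselves, they force the depth-graded Lie algebra to have exceptional generators in higher depth.

It is conjectured that all relations between the $\overline\sigma_{2n+1}$ follow from the quadratic ones. This is part of Brown's formulation \cite{Br1} of the Broadhurst-Kreimer conjecture, and it says that no other automorphic forms ever intervene.

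\subsection{The elliptic case}
Let $H=\Q a\oplus\Q b$. The depth filtration on $\fu$ is defined by the lower central series of the commutator subalgebra $[\fp,\fp]$. The derivations (\ref{introeps}) and their conjugates have depth one. Let
$$\fd=\bigoplus_{r\geq1}\fd_r\ \subset\ \gr\,\fu$$
be the Lie algebra generated by their leading terms. Thus a relation in $\fd_r$ is a combination of brackets of $r$ generators of $\fu$ which has depth at least $r+1$. We call it \emph{new} if it does not follow from the relations of smaller depth. The new relations are measured by the depth $r$ part $H_2(\fd)_r$ of the Lie algebra homology.

Everything decomposes under $\GL(H)$ into types $\lambda=(\lambda_1\geq\lambda_2\geq0)$. An element of depth $r$ and type $\lambda$ has degree $\lambda_1+\lambda_2+2r$ in $a,b$, and lies in a sum of copies of the representation $\Sym^{\lambda_1-\lambda_2}H$ of $\SL_2$. We write $M[\lambda]$ for the multiplicity space of type $\lambda$ in $M$, and $\Sch_\lambda$ for the representation of $\GL_r$ with highest weight $(\lambda_1,\lambda_2,0,\ldots,0)$.

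In depth three we prove that, for $\lambda_2$ even,
\begin{equation}\label{intro3}
H_2(\fd)_3[\lambda]\ \cong\ H^2(\GL_3(\Z),\Sch_\lambda^\vee)^\vee\ .
\end{equation}
For $\lambda_2$ odd the two dimensions differ by at most one. It follows that every cuspidal eigenform $f$ of weight $w$ and level one gives, through its symmetric square, a new cubic relation in degree $3w$ (theorem \ref{thmsym}).

In depth four we obtain a similar description of the $\SL_2$-invariant relations of degree $2k+8$, for even $k>0$. Let $S_{k,3}$ be the space of Siegel cusp forms for $\Sp_4(\Z)$ of weight $\Sym^k\otimes\det^3$. Our main result (theorem \ref{thmsiegel}) is that
\begin{equation}\label{intro4}
\dim H_2(\fd)_4[(k,k)]\ \geq\ \dim S_{k,3}-\Big\lfloor {k\over4}\Big\rfloor\ =\ {k^3\over 17280}+O(k^2)\ .
\end{equation}
The weights $\Sch_\lambda$, $\lambda\neq0$, carry no other cuspidal cohomology in any rank $r\geq3$.

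This has a consequence for $\fu$ itself (corollary \ref{corexc}). Pollack's relations are expected to generate all relations in $\fu$ (see \cite{HM}, \S25). Either this fails, or $\gr\,\fu$ has at least $k^3/17280-O(k^2)$ exceptional generators of degree $2k+8$ and depth $\geq5$. In the second case, Siegel modular forms play the role in genus one which elliptic modular forms play in (\ref{introihara}).

We do not decide between these two alternatives, and we do not determine the relations of depth greater than four. In particular, we prove neither the completeness of Pollack's relations nor the Broadhurst-Kreimer conjecture.

\subsection{Plan of the paper}
In \S2 we compute the leading terms of the derivations (\ref{introeps}) and write their bracket in terms of polynomials. In \S3, which is independent of \S2, we construct a short resolution of the Steinberg module in rank at most four. The two are combined in \S4, where we compute the homology of $\fd$. Automorphic forms appear only in \S5.

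\subsection{Related work}
The idea of comparing the depth $r$ part of a Lie algebra of this kind with the Voronoi complex of $\GL_r(\Z)$ is due to Goncharov, as is the use of sums over the triangulations of a polygon. He developed it for multiple polylogarithms at roots of unity, in rank $\leq3$ in \cite{G1} and in rank $4$ in \cite{G2}. Our \S3 is a version of his comparison, which we prove in full in the form that we need. The direct sum product which organizes the proof is used in related contexts in \cite{BCGP,CRR}. What is new here is the application to the derivations (\ref{introeps}). In genus zero and level one the coefficients are symmetric powers, which carry no cuspidal cohomology in rank $\geq3$, and this is why the forms which we find are invisible there.

The quadratic relations were found in \cite{Po}. Those attached to cusp forms were lifted to relations in $\fu$ by Hain and Matsumoto \cite{HM}, using computations of Brown. The papers \cite{BS,Br2} treat derivations of degree at most three in the letter $b$. That degree is also called depth in the literature, but it is unbounded in each of the spaces $\fd_r$.

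\section{Preliminaries: derivations in genus one}

\subsection{Basic notations}
All vector spaces are over $\Q$, and $\LL(W)$ denotes the free Lie algebra on $W$. Let $\theta=[a,b]$ and $\fn=[\fp,\fp]$, and let $C^r\fn$ be the lower central series of $\fn$, with $C^1\fn=\fn$. Put $S=\Sym\,H$, and let $V\subset S$ be the space of even polynomials.

The Lie algebra $\fn$ is free, and $\fn/C^2\fn$ is the free $S$-module generated by $\theta$, where $H$ acts by $\ad$. Hence
$$\gr_C\,\fn=\LL(S)\ .$$
Write $y_\varphi$ for the generator corresponding to $\varphi\in S$. An element $g\in H$ acts on $\LL(S)$ by the derivation $\partial_g:y_\varphi\mapsto y_{g\varphi}$. We shall use the formal series in $g$
$$T_g=\exp(\partial_g)\ ,\qquad y(g)=T_g\,y_1\ .$$

For even $k\geq2$, the derivation $\eps_k$ of $\fp$ is defined by
$$\eps_k(a)=\ad(a)^k\,b\ ,\qquad \eps_k(b)=\sum_{0\leq i<k/2}(-1)^i\,[\ad(a)^i\,b,\ \ad(a)^{k-1-i}\,b]\ .$$
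It annihilates $\theta$, and generates a representation of $\SL(H)$ isomorphic to $\Sym^{k-2}H$ \cite{Po,HM}. We therefore have an equivariant linear map $\varphi\mapsto\eps_\varphi$ on $V$, which sends $a^{k-2}$ to $\eps_k$. The Lie algebra $\fu$ is generated by its image. We have
\begin{equation}\label{epsmod}
\eps_\varphi(g)\equiv y_{g\varphi}\pmod{C^2\fn}\qquad\hbox{for }g\in H\ .
\end{equation}
For $\varphi=a^{k-2}$ this can be read from the definition, and the general case follows by equivariance.

\subsection{The depth filtration}

\begin{defn}
A derivation $\delta\in\fu$ has \emph{depth} $\geq r$ if $\delta(\fn)\subset C^{r+1}\fn$. Its leading term is then the induced derivation of $\LL(S)$ of degree $r$.
\end{defn}

This is a filtration of Lie algebras, and the leading terms embed $\gr\,\fu$ into the derivations of $\LL(S)$. Since $\delta[g,\theta]=[\delta(g),\theta]$, an equivalent condition is $\delta(H)\subset C^r\fn$.

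For $u\in\LL(S)$, define derivations $d_u$ and $D_u$ of $\LL(S)$ by
$$d_u\,y(g)=[T_g u,\,y(g)]\ ,\qquad D_u=d_u-\ad(u)\ .$$

\begin{lem}\label{lemleading}
The derivation $\eps_\varphi$ has depth $\geq1$, and its leading term is $D_{y_\varphi}$. The map $u\mapsto D_u$ is injective, and $[D_u,D_w]=D_{\{u,w\}}$, where
$$\{u,w\}=d_uw-d_wu-[u,w]\ .$$
\end{lem}

\begin{proof}
The coefficients of the series $e^{\ad g}\theta$ generate $\fn$. Since $\eps_\varphi(\theta)=0$, the formula for the derivative of an exponential gives
$$\eps_\varphi(e^{\ad g}\theta)=\Big[\,{e^{\ad g}-1\over\ad g}\,\eps_\varphi(g),\ e^{\ad g}\theta\,\Big]\ .$$
By (\ref{epsmod}), this is congruent to $[(T_g-1)y_\varphi,\,y(g)]$ modulo $C^3\fn$, which proves the first statement.

If $D_u=0$, the term of $D_u\,y(g)$ which is linear in $g$ gives $[\partial_gu,y_1]=0$. Then $\partial_gu$ is a multiple of $y_1$, and so vanishes for reasons of degree. But $\partial_g$ acts on the polynomial ring $S^{\otimes r}$ as multiplication by a non-zero linear form, so $u=0$. Finally, $d_u$ commutes with all $T_g$, whence $[d_u,d_w]=d_{\{u,w\}}$. The last statement follows from this and from $[d_u,\ad\,w]=\ad(d_uw)$.
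\end{proof}

Thus $\fd$ is the Lie subalgebra of $(\LL(S),\{\,,\})$ generated by $V$.

\subsection{The bracket in terms of polynomials}
For a lattice $\Lambda$, put
$$P(\Lambda)=\Sym(\Lambda\otimes H)\ .$$
Then $P(\Lambda\oplus\Lambda')=P(\Lambda)\otimes P(\Lambda')$ and $P(\Z^r)=S^{\otimes r}$. For $u\in S^{\otimes m}$ and $v_1,\ldots,v_m\in\Lambda$, we write $u(v_1,\ldots,v_m)\in P(\Lambda)$ for the image of $u$ under the map $\Z^m\to\Lambda$ defined by the $v_i$. Let $x_1,\ldots,x_r$ be the standard basis of $\Z^r$, and put $x_0=-x_1-\ldots-x_r$.

\begin{lem}\label{lembracket}
Let $\varphi\in V$, and let $u\in\LL(S)\cap S^{\otimes r-1}$. Then
\begin{multline}\label{bracket}
\{\varphi,u\}=\sum_{i=1}^{r-1}\big(\varphi(x_i)-\varphi(x_{i+1})\big)\,u(x_1,\ldots,x_i+x_{i+1},\ldots,x_r)\\
+\big(\varphi(x_0)-\varphi(x_1)\big)\,u(x_2,\ldots,x_r)+\big(\varphi(x_r)-\varphi(x_0)\big)\,u(x_1,\ldots,x_{r-1})\ .
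\end{multline}
\end{lem}

\begin{proof}
On $S^{\otimes m}$ the operator $T_g$ is multiplication by $\exp((x_1+\ldots+x_m)\otimes g)$. Hence for $w\in\LL(S)\cap S^{\otimes m}$ and $\psi\in S$,
$$d_w\,y_\psi=\psi(x_1+\ldots+x_{m+1})\,\big(w(x_1,\ldots,x_m)-w(x_2,\ldots,x_{m+1})\big)\ .$$
The first line of (\ref{bracket}) is therefore $d_\varphi u$. Since $\varphi$ is even, the second is $-d_u\varphi-[\varphi,u]$.
\end{proof}

The group $\GL(H)$ acts on $S^{\otimes r}$ and preserves the bracket. This is the action which defines the types. It differs from the action on derivations by the character $\det^r$. By Cauchy's formula,
\begin{equation}\label{cauchy}
P(\Z^r)[\lambda]=\Sch_\lambda\qquad\hbox{as a representation of }\ \Gamma_r=\GL_r(\Z),\quad r\geq2\ .
\end{equation}

\section{A resolution of the Steinberg module}
In this section all lattices have rank $r\leq4$.

\subsection{Reminders on the Voronoi complex}
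A \emph{cell} of $\Lambda$ is the set of minimal vectors, taken up to sign, of a positive definite quadratic form, provided that these vectors span $\Lambda\otimes\Q$. Its \emph{degree} is the dimension of the cone generated by the tensors $v\otimes v$. The oriented cells span a chain complex $\Vor(\Lambda)$, in whose differential $\partial$ the faces which do not span are omitted. We need two classical facts (see \cite{LS,EGS}).
\begin{enumerate}
\item The homology of $\Vor(\Lambda)$ is concentrated in degree $r$, where it is the Steinberg module $\St(\Lambda)$.
\item Let $\xi_0,\ldots,\xi_r$ be an affine basis of $\Lambda$, and let $G$ be a connected simple graph on $\{0,\ldots,r\}$. Then the vectors $\xi_i-\xi_j$, for the edges $ij$ of $G$, form a simplicial cell. Every cell of degree $\leq8$ is of this form.
\end{enumerate}
We write an oriented simplicial cell as an exterior product of symbols $[v]=[-v]$ of degree one. Then $\partial$ is the odd derivation with $\partial[v]=1$.

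A cell is \emph{reducible} if it is the union of a cell of $\Lambda'$ and a cell of $\Lambda''$, for some non-trivial decomposition $\Lambda=\Lambda'\oplus\Lambda''$. By (2), such a union is always a cell. Every cell is uniquely a union of irreducible ones, which in the case of a graph are its blocks. The irreducible cells of degree $\leq8$ are therefore given by single edges and by $2$-connected graphs. The reducible cells span a subcomplex of $\Vor(\Lambda)$. Let $\Irr(\Lambda)$ be the quotient, and put
$$N(\Lambda)=H_{2r-1}(\Irr(\Lambda))\ .$$

\subsection{Polygons}
Let $x_1,\ldots,x_r$ be a basis of $\Lambda$, and let $x_0$ be minus their sum. For $0\leq i<j\leq r$ put $e_{ij}=[x_{i+1}+\ldots+x_j]$, and define chains of odd degree by
$$\tau_{i,i+1}=e_{i,i+1}\ ,\qquad \tau_{ij}=\sum_{i<l<j}e_{ij}\,\tau_{il}\,\tau_{lj}\quad\hbox{for }j>i+1\ .$$

\begin{defn}
Let $\tau(x_1,\ldots,x_r)=\tau_{0r}\in\Vor_{2r-1}(\Lambda)$. It is the sum of the triangulations of the polygon with sides $x_0,\ldots,x_r$.
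\end{defn}

\begin{lem}\label{lempolygon}
The chain $\tau(x_1,\ldots,x_r)$ is a cycle in $\Irr(\Lambda)$. For $r\geq3$, the terms of $-\partial\tau(x_1,\ldots,x_r)$ having a block of rank one add up to
\begin{multline}\label{cobracket}
\sum_{i=1}^{r-1}\big([x_i]-[x_{i+1}]\big)\,\tau(x_1,\ldots,x_i+x_{i+1},\ldots,x_r)\\
+\big([x_0]-[x_1]\big)\,\tau(x_2,\ldots,x_r)+\big([x_r]-[x_0]\big)\,\tau(x_1,\ldots,x_{r-1})\ .
\end{multline}
For $r=2$, we have $\partial\tau(x_1,x_2)=[x_1][x_2]+[x_2][x_0]+[x_0][x_1]$.
\end{lem}

\begin{proof}
Deleting a diagonal from a triangulation creates a quadrilateral $i<l<m<j$. Each such cell arises twice, from the factors $e_{ij}(e_{im}\tau_{il}\tau_{lm})\tau_{mj}$ and $e_{ij}\tau_{il}(e_{lj}\tau_{lm}\tau_{mj})$. The two signs are opposite since $\tau_{il}$ has odd degree. Deleting a side leaves two blocks, which meet at the third vertex of the triangle on that side. Hence $\tau$ is a cycle in $\Irr(\Lambda)$.

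One of the two blocks has rank one exactly when that triangle contains a second side. The triangle with sides $x_i,x_{i+1}$, for $1\leq i<r$, occurs as a factor $[x_i+x_{i+1}][x_i][x_{i+1}]$. Deleting these two sides in turn replaces this factor by $-([x_i]-[x_{i+1}])[x_i+x_{i+1}]$. The sign in the Leibniz rule cancels the sign incurred by moving $[x_i]-[x_{i+1}]$ to the front. This gives the first line of (\ref{cobracket}). The second comes in the same way from the terms $e_{0r}\,e_{01}\,\tau_{1r}$ and $e_{0r}\,\tau_{0,r-1}\,e_{r-1,r}$ of $\tau_{0r}$. The case $r=2$ is immediate.
\end{proof}

\subsection{The homology of the irreducible cells}

\begin{prop}\label{propirr}
We have $H_i(\Irr(\Lambda))=0$ for $i<2r-1$, and $N(\Lambda)$ is spanned by the classes of the chains $\tau(x_1,\ldots,x_r)$.
\end{prop}

\begin{proof}
For $r=1$ and $r=2$ the irreducible cells are edges and triangles respectively, and there is nothing to prove. Let $r=3$ or $4$.

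Let $\Out\subset\Irr(\Lambda)$ be spanned by the cells whose graph is an $(r+1)$-gon together with some non-crossing diagonals. Such a graph has a unique cycle of length $r+1$. So the cell has a unique minimal linearly dependent subset $\{\pm x_0,\ldots,\pm x_r\}$ with $r+1$ elements, and we may assume that $\sum x_i=0$. The diagonals are among the vectors $\pm(x_i+x_j)$. Deleting a side gives a reducible cell. Hence $\Out$ is a subcomplex, and is a direct sum indexed by the sets $\{\pm x_0,\ldots,\pm x_r\}$.

If $r=3$, there are three possible diagonals, of which at most one is present. Each summand is the augmented chain complex of a set of three points, placed in degrees $4$ and $5$. Its homology lies in degree $5$ and is spanned by differences of two points, which are the chains $\pm\tau$. The only other irreducible cells are complete graphs, of degree $6$. This settles the case $r=3$.

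If $r=4$, there are ten possible diagonals, and $x_i+x_j$, $x_l+x_m$ can occur together exactly when $\{i,j\}\cap\{l,m\}=\emptyset$. Each summand is thus the augmented chain complex of the Petersen graph, placed in degrees $5,6,7$. This graph is connected, of diameter two and girth five. So the homology lies in degree $7$ and is spanned by cycles of length five. Each of these is the set of diagonals of a cyclic ordering of $x_0,\ldots,x_4$, and is $\pm\tau$ for that ordering.

It remains to show that $H_i(\Irr(\Lambda)/\Out)=0$ for $i\leq7$. Besides pentagons with non-crossing diagonals, there are three $2$-connected graphs with five vertices and at most seven edges:
\begin{enumerate}
\item[(a)] the complete bipartite graph $K_{2,3}$, with six edges;
\item[(b)] three triangles glued along a common edge, with seven edges;
\item[(c)] the complete graph $K_4$ with one edge subdivided, with seven edges.
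\end{enumerate}
The only irreducible face of a cell (b) is the cell (a) obtained by deleting the common edge. This gives a bijection between cells of the two kinds, since the deleted vector spans the intersection of the planes of the three paths of length two. Thus $\partial$ maps the span of the cells (b) isomorphically onto the span of the cells (a), and there is no homology in degree $\leq6$.

Given a cell (c), restore the edge which was subdivided. We obtain a cell of degree $8$, none of whose other faces is of kind (c). Every cycle of degree $7$ is therefore homologous to a combination of cells (b), and such a cycle is zero.
\end{proof}

\subsection{The resolution}
Let $\Alt^pN(\Lambda)$ be the space of anti-invariants under the symmetric group in
$$\bigoplus_{\Lambda=\Lambda_1\oplus\ldots\oplus\Lambda_p}N(\Lambda_1)\otimes\ldots\otimes N(\Lambda_p)\ ,$$
where all $\Lambda_i$ are non-zero.

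\begin{thm}\label{thmres}
The boundary map induces an exact sequence of $\GL(\Lambda)$-modules
\begin{equation}\label{resolution}
0\To N(\Lambda)\overset{\delta}{\To}\Alt^2N(\Lambda)\overset{\delta}{\To}\ldots\overset{\delta}{\To}\Alt^rN(\Lambda)\To\St(\Lambda)\To0\ ,
\end{equation}
in which $\delta$ is a derivation for the exterior product.
\end{thm}

\begin{proof}
We use induction on $r$, and prove at the same time that the homology of $\Irr(\Lambda)$ is concentrated in degree $2r-1$. Filter $\Vor(\Lambda)$ by the number $p$ of irreducible factors of a cell, which $\partial$ does not decrease. For $p\geq2$, the induction hypothesis and the K\"unneth formula show that the $p$-th graded piece has homology $\Alt^pN(\Lambda)$, in degree $2r-p$. The first graded piece is $\Irr(\Lambda)$.

In the resulting spectral sequence, the differential $d^m$ lowers the degree by one and raises $p$ by $m$. For $m\geq2$ its source could only be $H_{2r-m}(\Irr(\Lambda))$, which vanishes by proposition \ref{propirr}. So the spectral sequence degenerates after $d^1=\delta$, and any homology of $\Irr(\Lambda)$ in degree $\geq2r$ survives. Both assertions now follow from the fact that the homology of $\Vor(\Lambda)$ is $\St(\Lambda)$, in degree $r$.
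\end{proof}

\section{The relations of depth at most four}

\subsection{The Lie algebra $\fa$}
Let
$$\fa=\bigoplus_{r=1}^4\fa_r\ ,\qquad\fa_r=\Hom_{\Gamma_r}(N(\Z^r),P(\Z^r))\ .$$
In particular $\fa_1=V$. We view $f\in\fa_r$ as a family of maps $N(\Lambda)\to P(\Lambda)$, compatible with isomorphisms, which vanish unless $\Lambda$ has rank $r$. Define
$$[f,h]=-(f\wedge h)\circ\delta\ ,\qquad\hbox{where}\quad(f\wedge h)(n\wedge n')=f(n)h(n')-h(n)f(n')\ ,$$
and set brackets of depth $>4$ equal to zero. The $\Gamma_r$-modules $N(\Z^r)$ are cyclic by proposition \ref{propirr}, and $P$ takes direct sums to tensor products. By Frobenius reciprocity,
\begin{equation}\label{CE}
(\Alt^p\fa)_r=\Hom_{\Gamma_r}(\Alt^pN(\Z^r),P(\Z^r))\qquad\hbox{for }r\leq4\ .
\end{equation}
Since $\delta$ is a derivation of square zero, $\fa$ is a Lie algebra. Up to sign, the transpose of $\delta$ is the differential of its Chevalley-Eilenberg complex.

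\begin{prop}\label{propcompare}
The subalgebra of $\fa$ generated by $\fa_1=V$ is isomorphic to $\fd/\fd_{\geq5}$.
\end{prop}

\begin{proof}
Define $j:\fa_r\to S^{\otimes r}$ by $j(f)=f(\tau(x_1,\ldots,x_r))$. It is injective by proposition \ref{propirr}, since $\Gamma_r$ acts transitively on bases. Comparing lemmas \ref{lembracket} and \ref{lempolygon}, we see that $j[\varphi,f]$ is the right-hand side of (\ref{bracket}) with $u=j(f)$, for all $\varphi\in V$. By induction, $j$ takes $[\varphi_1,[\varphi_2,\ldots,\varphi_r]]$ to $\{\varphi_1,\{\varphi_2,\ldots,\varphi_r\}\}$. Hence the maps from $\LL(V)$ to $\fa$ and to $\fd$ have the same kernel in depth $\leq4$.
\end{proof}

\subsection{The homology of $\fa$}

\begin{thm}\label{thmhomology}
Let $2\leq r\leq4$ and $1\leq p\leq r$, with $(r,p)\neq(4,1)$. Put $\nu=r(r-1)/2$. Then
$$H_p(\fa)_r[\lambda]\ \cong\ H^{\nu-r+p}\big(\Gamma_r,\ \Sch_\lambda^\vee\otimes\det{}^{r-1}\big)^\vee\ .$$
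\end{thm}

\begin{proof}
The modules $N(\Z)$ and $N(\Z^2)$ are induced from characters of finite groups, namely the stabilizers of an edge and of a triangle. If $q\geq2$ and $(r,q)\neq(4,2)$, only factors of rank one and two occur in $\Alt^qN(\Z^r)$, which is therefore a projective $\Q[\Gamma_r]$-module. Under our assumptions this applies to all $q>p$. By (\ref{resolution}), (\ref{CE}) and (\ref{cauchy}),
$$H_p(\fa)_r[\lambda]=\Ext^{r-p}_{\Gamma_r}(\St(\Z^r),\Sch_\lambda)=H_{r-p}(\Gamma_r,\St(\Z^r)\otimes\Sch_\lambda^\vee)^\vee\ .$$
Finally, $\Gamma_r$ is a rational duality group of dimension $\nu$, with dualizing module $\St(\Z^r)\otimes\det^{r-1}$ \cite{BoS,PS}.
\end{proof}

\begin{example}
For $r=p=2$, the quadratic relations of type $\lambda$ are dual to $H^1(\Gamma_2,\Sch_\lambda^\vee\otimes\det)$. By the Eichler-Shimura theorem they are the period polynomials of degree $\lambda_1-\lambda_2$ whose parity is that of $\lambda_2$. This recovers Pollack's theorem. The type $(10,0)$ contains the relation $[\eps_4,\eps_{10}]-3\,[\eps_6,\eps_8]=0$.
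\end{example}

\begin{cor}\label{corgen}
The space $Z=H_1(\fa)_2$ is the sum of one line of type $(j,j)$ for each odd $j\geq1$, and $H_1(\fa)_3=0$.
\end{cor}

\begin{proof}
The representation $\Sch_\lambda^\vee\otimes\det$ of $\Gamma_2$ has invariants exactly when $\lambda=(j,j)$ with $j$ odd. The first cohomology of $\Gamma_3$ with coefficients in an algebraic representation vanishes (\cite{BMSe}, \S16).
\end{proof}

\subsection{Comparison theorem}
We now remove the extra generators $Z$.

\begin{thm}\label{thmcomparison}
For every $\lambda$ there is an exact sequence
\begin{equation}\label{seq3}
0\To H_2(\fd)_3[\lambda]\To H^2(\Gamma_3,\Sch_\lambda^\vee)^\vee\To(Z\otimes V)[\lambda]\ .
\end{equation}
The last term has dimension at most one, and vanishes if $\lambda_2$ is even. For $\lambda=(k,k)$ with $k$ even, there is an exact sequence
\begin{equation}\label{seq4}
0\To H_2(\fd)_4[\lambda]\To H^4(\Gamma_4,\Sch_\lambda^\vee\otimes\det)^\vee\To(\Alt^2Z)[\lambda]\ ,
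\end{equation}
whose last term has dimension $\lfloor k/4\rfloor$.
\end{thm}

\begin{proof}
Lift $Z$ equivariantly to $\fa_2$, and let $\ff=\LL(V\oplus Z)$. Let $\fr$ be the kernel of $\ff\to\fa$, and put $\fr^0=\fr\cap\LL(V)$. By corollary \ref{corgen}, any further minimal generators of $\fa$ have depth four, and these cannot occur in relations of depth $\leq4$. By Hopf's formula and proposition \ref{propcompare},
$$H_2(\fa)_r=\fr_r/[\ff,\fr]_r\ ,\qquad H_2(\fd)_r=\fr^0_r/[V,\fr^0_{r-1}]\qquad\hbox{for }r\leq4\ .$$
We have $\fr_2=\fr_2^0$, and
$$\ff_3\cong\LL(V)_3\oplus(Z\otimes V)\ ,\qquad\ff_4\cong\LL(V)_4\oplus(Z\otimes V\otimes V)\oplus\Alt^2Z\ .$$
In depth three, $[\ff,\fr]_3=[V,\fr^0_2]$, and $\fr_3/\fr^0_3$ embeds in $Z\otimes V$. Together with theorem \ref{thmhomology}, this gives (\ref{seq3}). The types in $Z\otimes V$ are $(n+j,j)$ with $n$ even and $j$ odd, each occurring once.

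Now let $\lambda=(k,k)$ with $k$ even. The $\SL(H)$-invariants in $V\otimes V$ have types $(n,n)$ with $n$ even, so
$$(Z\otimes V\otimes V)[\lambda]=0\ .$$
The quotient of $[\ff,\fr]_4=[V,\fr_3]+[Z,\fr_2]$ by $[V,\fr_3^0]$ contains only types which occur in $Z\otimes V\otimes V$. Hence $[\ff,\fr]_4[\lambda]=[V,\fr^0_3][\lambda]$. For the same reason $(\fr_4/\fr^0_4)[\lambda]$ embeds in $(\Alt^2Z)[\lambda]$. This gives (\ref{seq4}). The dimension of the last term is the number of pairs of odd integers $0<j<j'$ with $j+j'=k$.
\end{proof}

\section{Cusp forms in depths 3 and 4}

\subsection{Reminders on cuspidal cohomology}
Let $\pi$ be a cuspidal automorphic representation of $\mathrm{PGL}_r$ over $\Q$, unramified at all primes. We say that $\pi$ has \emph{weight} $\lambda$ if $\pi_\infty$ has the same infinitesimal character as the restriction of $\Sch_\lambda$ to $\SL_r$. Up to translation, this character is
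$$(\lambda_1+r-1,\ \lambda_2+r-2,\ r-3,\ \ldots,\ 0)\ .$$
We use the following facts (\cite{Bo}, and \cite{Cl}, Lemmes 3.14 and 4.9).
\begin{enumerate}
\item Cuspidal cohomology injects into the cohomology of $\Gamma_r$. It vanishes unless $\Sch_\lambda$ is self-dual as a representation of $\SL_r$.
\item If $r=3$, each $\pi$ of weight $\lambda$ contributes one dimension to $H^q(\SL_3(\Z),\Sch_\lambda^\vee)$ for $q=2,3$.
\item If $r=4$, each $\pi$ of weight $\lambda$ contributes one dimension to each of the groups $H^q(\Gamma_4,\Sch_\lambda^\vee)$ and $H^q(\Gamma_4,\Sch_\lambda^\vee\otimes\det)$, for $q=4,5$.
\end{enumerate}

\begin{rem}
For $r\geq3$ and $\lambda\neq0$, the self-duality in (1) holds in exactly two cases: $r=3$ and $\lambda=(2k,k)$, or $r=4$ and $\lambda=(k,k)$. These are the cases treated below. In neither of them is $\lambda_2=0$, which is the only type present in genus zero.
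\end{rem}

\subsection{Depth 3: symmetric squares}
Let $S_w$ be the space of cusp forms of weight $w$ for $\SL_2(\Z)$.

\begin{thm}\label{thmsym}
Let $w\geq4$ be even, and let $\lambda=(2w-4,w-2)$. Then
$$\dim H_2(\fd)_3[\lambda]\ \geq\ \dim S_w\ .$$
Thus each eigenform in $S_w$ gives a copy of $\Sym^{w-2}H$ of new cubic relations, in degree $3w$.
\end{thm}

\begin{proof}
An eigenform $f\in S_w$ does not have complex multiplication, so its symmetric square is a cuspidal representation of $\mathrm{PGL}_3$ \cite{GJ}. It is unramified at all primes, and has infinitesimal character $(w-1,0,1-w)$, which is to say weight $\lambda$. Two eigenforms with the same symmetric square are twists of one another, and hence are equal when both have level one. Since $-1\in\Gamma_3$ acts trivially on $\Sch_\lambda$, facts (1) and (2) give $\dim H^2(\Gamma_3,\Sch_\lambda^\vee)\geq\dim S_w$. As $\lambda_2$ is even, the result follows from (\ref{seq3}).
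\end{proof}

The first of these relations comes from Ramanujan's form $\Delta$, and has degree $36$.

\subsection{Depth 4: Siegel modular forms}

\begin{thm}\label{thmsiegel}
For every even $k>0$,
$$\dim H_2(\fa)_4[(k,k)]\geq\dim S_{k,3}\ ,\qquad\dim H_2(\fd)_4[(k,k)]\geq\dim S_{k,3}-\lfloor k/4\rfloor\ .$$
In particular, $\fd$ has at least $k^3/17280-O(k^2)$ independent new $\SL_2$-invariant relations of depth four and degree $2k+8$.
\end{thm}

\begin{proof}
Let $k>0$ be even and $\kappa\geq3$. By Arthur's classification, the dimension of the space of cusp forms for $\Sp_4(\Z)$ of weight $\Sym^k\otimes\det^\kappa$ equals the number of self-dual cuspidal representations of $\mathrm{PGL}_4$, unramified at all primes, with infinitesimal character
$$\pm{k+2\kappa-3\over2}\ ,\quad\pm{k+1\over2}$$
(see \cite{CL}, \S9.1). For $\kappa=3$ this is a translate of $(k+3,k+2,1,0)$, so these representations have weight $(k,k)$. By facts (1) and (3),
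$$\dim H^4(\Gamma_4,\Sch_{(k,k)}^\vee\otimes\det)\ \geq\ \dim S_{k,3}\ .$$
The two inequalities now follow from theorem \ref{thmhomology} and from (\ref{seq4}). Tsushima's dimension formula, which is valid for $\kappa=3$ by work of Petersen and Ta\"{\i}bi (\emph{loc.\ cit.}), gives $\dim S_{k,3}=k^3/17280+O(k^2)$.
\end{proof}

\subsection{Exceptional generators}
We return to the filtered Lie algebra $\fu$. Let $\rho_k$ be the dimension of the $\SL_2$-invariants of degree $2k+8$ in $H_2(\fu)$. Let $\gamma_k$ be the dimension of the $\SL_2$-invariants of degree $2k+8$ and depth $\geq5$ in $H_1(\gr\,\fu)$. They count minimal relations of $\fu$ and minimal generators of $\gr\,\fu$, respectively.

\begin{cor}\label{corexc}
For even $k$, we have $\rho_k+\gamma_k\geq k^3/17280-O(k^2)$.
\end{cor}

\begin{proof}
By lemma \ref{lemleading}, the elements of $\fu$ of depth $\geq2$ are exactly those of $[\fu,\fu]$. So $\gr\,\fu$ coincides with $\fd$ in depths one and two, and its other minimal generators have depth $\geq3$. These generators cannot occur in a relation of depth $\leq3$. Thus $\fd$ and $\gr\,\fu$ have the same relations in depth $\leq3$, and by Hopf's formula the map
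$$H_2(\fd)_4\To H_2(\gr\,\fu)_4$$
is injective.

Filter the Chevalley-Eilenberg complex of $\fu$ by the depth, and take its $\SL_2$-invariant part of degree $2k+8$, which is finite-dimensional. We obtain a spectral sequence from $H_\bullet(\gr\,\fu)$ to $H_\bullet(\fu)$, whose differentials raise the depth. The differentials leaving $H_2(\gr\,\fu)_4$ land in subquotients of $H_1(\gr\,\fu)$ of depth $\geq5$, and so have total rank at most $\gamma_k$. The surviving part has dimension at most $\rho_k$.

The only differential arriving at $H_2(\gr\,\fu)_4$ comes from
$$H_3(\gr\,\fu)_3[(k+1,k+1)]\ \subset\ (\fr_2\otimes V)[(k+1,k+1)]\ .$$
By Pieri's rule, the right-hand side is contained in $\bigoplus_{0\leq j\leq k+1}\fr_2[(k+1,j)]$. Each summand has dimension at most $k+2$ by (\ref{cauchy}), so this differential has rank $O(k^2)$. Now apply theorem \ref{thmsiegel}.
\end{proof}

Pollack's relations attached to a cusp form of weight $w$ lie in copies of $\Sym^{w-2}H$. The relations which express that $\eps_2$ is central lie in copies of $\Sym^nH$ with $n\geq2$. None of these is invariant. If they generate all relations in $\fu$, then $\rho_k=0$, and the whole of the lower bound in corollary \ref{corexc} consists of exceptional generators.

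\subsection{Generalizations}
The proof of theorem \ref{thmhomology} uses only that $P$ takes direct sums of lattices to tensor products, and that $P(\Z^r)$ is a sum of finite-dimensional representations. It therefore applies when $P(\Lambda)$ is tensored with the functions on $\Hom(\Lambda,(\Z/M\Z)^2)$, which is the natural setting for values of multiple elliptic polylogarithms at $M$-torsion points. By contrast, the proof of proposition \ref{propirr} depends on the list of cells in rank at most four, and we do not know whether that proposition holds in every rank.

\end{document}
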